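# Pointwise convergence in every potential game, from replicator dynamics to the log-barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panageas and Piliouras proved that replicator dynamics converges to a single point in linear congestion games and network coordination games. Recent Łojasiewicz-type arguments extend this to all potential games for the entropy and Tsallis regularizers, but the inequality they use is false for the log-barrier. We prove that log-barrier learning converges to a single Nash equilibrium in every finite potential game, in continuous and in discrete time. Players may use different regularizers and learning rates. The proof applies to every analytic objective on a polytope and gives exact asymptotics in iterated logarithms. We also show that an arbitrarily small relative perturbation of the log-barrier Hessian can destroy convergence.

## 1. Background and results

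Fix a finite potential game, such as a congestion game with arbitrary cost functions. Let $x_{ia}$ be the probability that player $i$ plays $a$, let $U_{ia}(x)$ be the expected payoff of that strategy, and let $\Phi$ be the multilinear extension of the potential. Give player $i$ an exponent $q_i\ge1$ and a learning rate $\eta_i>0$. The *$q$-replicator dynamics* is

$$
x_{ia}'=\eta_i\,x_{ia}^{q_i}\left(U_{ia}(x)-\frac{\sum_b x_{ib}^{q_i}U_{ib}(x)}{\sum_b x_{ib}^{q_i}}\right).\tag{1}
$$

Its discrete version is

$$
x_i(t+1)=\arg\max_{y}\ \big\{\eta_i\,U_i(x(t))\cdot y-D_{q_i}(y,x_i(t))\big\},\tag{2}
$$

where $y$ ranges over the mixed strategies of player $i$, and $D_q$ is the Bregman divergence of $\sum_a\theta_q(y_a)$ with $\theta_q''(x)=x^{-q}$. Both are instances of follow-the-regularized-leader (FTRL). The case $q=1$ is replicator dynamics, or exponential weights. The range $1<q<2$ is Tsallis regularization, and $q=2$ is the log-barrier (Burg entropy).

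### Best previous results

- Panageas and Piliouras [1, Theorem 3.1] proved pointwise convergence of replicator dynamics in linear congestion and network coordination games. They asked for extensions to other costs and other dynamics.
- Sakos et al. [2] proved pointwise convergence of $q$-replicator dynamics, including $q=2$, in *almost all* potential games.
- Chen and So [3] and Chen, Fan and So [4] proved convergence of mirror descent and mirror flow for subanalytic objectives and kernels with $\int_0^1\sqrt{\theta''}<\infty$. This covers every potential game for a common exponent $1\le q<2$. They show in [4] that their scaled Kurdyka–Łojasiewicz inequality fails for the log-barrier, already for $f(x)=x$.
- Anagnostides et al. [5] proved pointwise convergence of continuous-time Euclidean FTRL for analytic objectives.
- The log-barrier flow is the affine scaling flow. Its convergence is known for linear objectives [6] and for convex analytic objectives [7].

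To our knowledge, all earlier pointwise convergence results for the log-barrier need convexity, a growth condition, genericity or isolated critical points.

### New results

A Nash equilibrium is *weakly stable* [12] if every player stays indifferent among the strategies in her support when any one other player switches to a pure strategy in his support.

**Theorem 1.** *Take any finite potential game, any exponents $q_i\in[1,2]$ and any rates $\eta_i>0$.*

- *(a) Every orbit of (1) with a fully mixed start has finite length and converges to a Nash equilibrium.*
- *(b) The same holds for (2) if $\eta_iL<2$ for all $i$, where $L$ is a Lipschitz constant of $\nabla\Phi$ on the strategy space.*
- *(c) For almost every start, the limit of (1) is weakly stable.*

An orbit starting on the boundary is an orbit of a subgame, so it also converges. In particular, the average price of anarchy of [1] is well defined for all these dynamics in all potential games.

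Theorem 1 follows from a result on polytopes. Let $X=\{x\ge0:Ax=b\}\subset[0,R]^n$, and assume that the set $X^\circ$ of its strictly positive points is nonempty. Put $N=\operatorname{range}A^{\mathsf T}$. Let $f$ be real-analytic near $X$, with $\nabla f$ being $L$-Lipschitz on $X$. Let $h(x)=\sum_i\theta_i(x_i)$, where $\theta_i\in C^2(0,\infty)$, $\theta_i''>0$, and each $\theta_i$ has one of two types as $x\to0$:

- *power type:* $\theta_i''(x)\asymp x^{-q_i}$ with $1\le q_i<2$;
- *log type:* $x^2\theta_i''(x)=c_i^2+O(x^{\gamma_i})$ with $c_i,\gamma_i>0$.

Here $\asymp$ means that the ratio is bounded above and below by positive constants. Put $\mu=\min_i\inf_{(0,R]}\theta_i''>0$. Mirror flow and mirror descent are the dynamics in $X^\circ$ defined by

$$
\tfrac{d}{dt}\nabla h(x(t))+\nabla f(x(t))\in N,\tag{MF}
$$

$$
\nabla h(x(t+1))-\nabla h(x(t))+\nabla f(x(t))\in N.\tag{MD}
$$

Step sizes are absorbed into $h$. Write $\log_0t=t$ and $\log_{j+1}t=\log(\log_jt)$.

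**Theorem 2.** *Let $x(t)$ follow (MF), or follow (MD) with $L<2\mu$.*

*(a) The orbit has finite length and converges to a KKT point $x^*$ of $\min_Xf$.*

*(b) Let $I$ be the set of log-type coordinates, and give $\mathbb R^I$ the inner product $\langle\alpha,\beta\rangle=\sum_ic_i^2\alpha_i\beta_i$. There are $k\ge0$, pairwise orthogonal nonzero vectors $\alpha_1,\dots,\alpha_k\in\mathbb R^I$, and constants $B_i>0$ such that*

$$
x_i(t)\sim B_i\prod_{j=1}^k(\log_{j-1}t)^{-\alpha_{j,i}}\quad(i\in I),\qquad t\,\big(f(x(t))-f(x^*)\big)\to\langle\alpha_1,\alpha_1\rangle .
$$

*The last limit is $0$ if $k=0$.*

**Proposition 3.**

*(a) For every $m$ there is an $m$-player, two-strategy potential game in which, under the log-barrier flow, player $j$ plays her first strategy with probability $\sim1/\log_{j-1}t$.*

*(b) For every $\delta>0$ there are smooth kernels with $|x^2\theta_i''(x)-1|<\delta$ for which (MF) has a nonconvergent orbit in a three-player network coordination game.*

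The new content is everything involving a log-type kernel. The pure power-type case is essentially that of [3, 4], which also allow variable steps and, in [4], nonsmooth terms. We do not treat those extensions, nor exponents $q>2$.

Proposition 3(b) explains why $q=2$ needs another method. Łojasiewicz arguments are insensitive to bounded changes of the metric, whereas convergence at $q=2$ is sensitive to them.

**Method.** In logarithmic coordinates the orbit is nearly a gradient curve, and it may escape to infinity. After a time change, we show that it has an asymptotic velocity. Subtracting this motion leaves a curve of the same kind with one dimension fewer, and we induct.

Finding an exponent and then renormalizing is the strategy of Kurdyka, Mostowski and Parusiński in their proof of Thom's gradient conjecture [8]. There, a single radial coordinate escapes. Here, many coordinates can escape on different scales. Iterated logarithms were found for convex exponential-tailed losses by Soudry et al. [9].

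## 2. Two lemmas on definable sets

"Definable" means definable in $\mathbb R_{\rm an}^{\mathbb R}$, the real field with restricted analytic functions and all real power functions. This structure is o-minimal and polynomially bounded [10]. We use the following standard facts [10, 11].

1. Definable sets are closed under first-order definitions. Definable choice and $C^1$ cell decomposition hold.
2. A definable function $m(r)$ is $C^1$ for large $r$. Either it is eventually zero, or $m(r)\sim cr^\beta$ and $rm'(r)/m(r)\to\beta$ for some $c\ne0$ and $\beta\in\mathbb R$.

Consider a set of triples $(u,f,g)\in\mathbb R^n\times\mathbb R\times\mathbb R^n$. Call it *tame* if it is definable in the coordinates $(e^u,f,g)$, and *log-tame* if it is definable in the coordinates $(e^u,e^f,g)$. Exponentials are taken coordinatewise. In either case, call the set *exact* if $f'=g\cdot u'$ along every $C^1$ curve in it that is definable in those coordinates.

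Let $Z$ be log-tame and exact, with points written $(u,\varphi,p)$. For $a=(v,\beta)\in\mathbb R^n\times\mathbb R$, let $Z_a$ be the set of all limits of sequences

$$
(u_k-\tau_kv,\ \varphi_k-\tau_k\beta,\ p_k),\qquad (u_k,\varphi_k,p_k)\in Z,\quad\tau_k\to\infty .
$$

This is an analogue of an initial degeneration in tropical geometry.

**Lemma 4.**

*(i) $Z_a$ is log-tame and exact, and $p\cdot v=\beta$ on $Z_a$.*

*(ii) There is $\gamma>0$, depending on $a$, with the following property. Suppose that $(u,\varphi,p)\in Z$, $\tau\ge1/\gamma$, $|(u,\varphi)-\tau a|\le\gamma\tau$ and $|p|\le e^{\gamma\tau}$. Then $(u-\tau v,\varphi-\tau\beta,p)$ is within $e^{-\gamma\tau}$ of a point of $Z_a$. In particular, $|p\cdot v-\beta|\le|v|e^{-\gamma\tau}$.*

*Proof.* Write $Y=(u,\varphi)$ and $Z(r)=\{(Y-a\log r,p):(Y,p)\in Z\}$. In exponential coordinates this is a definable family, because real powers are definable. Hence $Z_a$ is log-tame. The function

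$$
d\big((Y,p),(\bar Y,\bar p)\big)=e^{\|Y-\bar Y\|_1}-1+|p-\bar p|
$$

is also definable in these coordinates. It is continuous, vanishes on the diagonal, and dominates the Euclidean distance.

(i) Let $\zeta(s)=(u,\varphi,p)(s)$ be a definable $C^1$ curve in $Z_a$. For each $s$, the definable function $r\mapsto\inf_{Z(r)}d(\zeta(s),\cdot)$ has lower limit $0$, hence limit $0$. Definable choice gives points $\zeta_r(s)=(u_r,\varphi_r,p_r)(s)\in Z(r)$, definable in $(s,r)$, with $\zeta_r(s)\to\zeta(s)$.

Apply cell decomposition in the $(s,r)$-plane. All but finitely many $s$ have a compact neighbourhood $J$ on which, for all large $r$, every coordinate of $\zeta_r$ is $C^1$ and monotone. The limit $\zeta$ is continuous, so the convergence is uniform on $J$ and the total variations are bounded.

For $[s_1,s_2]\subset J$, exactness of $Z$ gives

$$
\varphi_r(s_2)-\varphi_r(s_1)=\int_{s_1}^{s_2}p_r\cdot du_r .
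$$

Now $\int(p_r-p)\cdot du_r\to0$ by bounded variation, and $\int p\cdot d(u_r-u)\to0$ by integration by parts. Thus $\varphi'=p\cdot u'$ outside a finite set, and by continuity everywhere. So $Z_a$ is exact.

If $(Y,p)\in Z_a$, shifting the times $\tau_k$ shows that the curve $s\mapsto(Y+a\log s,p)$ lies in $Z_a$. Exactness along this curve gives $\beta=p\cdot v$.

(ii) Put $D(\zeta)=\min\{1,\inf_{Z_a}d(\zeta,\cdot)\}$, so that $D=1$ if $Z_a$ is empty. Consider the definable function

$$
m(r)=\sup_{(Y,p)\in Z(r)}\min\Big\{D(Y,p),\ e^{-\|Y\|_1},\ \frac1{1+|p|}\Big\}.
$$

It tends to $0$. Otherwise there would be a bounded sequence $\zeta_k\in Z(r_k)$ with $r_k\to\infty$ and $D(\zeta_k)$ bounded away from $0$, although its cluster points lie in $Z_a$.

By fact 2, $m(r)\le r^{-\delta}$ for some $\delta>0$ and all large $r$. Take $r=e^\tau$ and $\gamma$ small. At the translated point in (ii), the second and third entries of the minimum exceed $e^{-\delta\tau}$. Therefore $D\le e^{-\delta\tau}<e^{-\gamma\tau}$ at that point. ∎

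**Lemma 5.** *There is $\gamma>0$ such that every $(u,\varphi,p)\in Z$ with $\varphi\ge1/\gamma$ satisfies:*

- *(i) $|p|\ge\gamma$;*
- *(ii) $|p|>e^{\gamma\varphi}$ if $|u|\le\gamma\varphi$.*

*Proof.* If (i) fails for every $\gamma$, facts 1 and 2 give a definable curve $(u(r),\log r,p(r))\in Z$ with $p(r)\to0$. By fact 2 applied to $e^{u_i(r)}$, the vector $ru'(r)$ is bounded. Exactness gives $1=p\cdot ru'\to0$, a contradiction.

For (ii), take $a=(0,1)$. Then $Z_a$ is empty by Lemma 4(i), so the hypotheses of Lemma 4(ii) cannot hold with $\tau=\varphi$. ∎

## 3. Approximate gradient curves

Let $\Lambda$ be tame and exact, and let $V(\Lambda)$ be the linear span of the third components of its points.

**Definition.** A locally Lipschitz curve $(u,f):[t_0,\infty)\to\mathbb R^n\times\mathbb R$, with $f$ bounded below, *descends along $\Lambda$* if there are $\varepsilon\in(0,1)$ and $C\ge1$ such that the following hold for almost every $t$. Here $\sigma_i=C(e^{-\varepsilon|u_i|}+|u'|)$.

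**(A)** $\ f'\le-\sum_i\max(\varepsilon,1-\sigma_i)\,(u_i')^2+Ce^{-\varepsilon t}$.

**(B)** If $|u'|\le1$, there is $(\tilde u,\tilde f,g)\in\Lambda$ with

$$
|\tilde u-u|\le C(|u'|+e^{-\varepsilon t}),\qquad|\tilde f-f|\le C(|u'|^2+e^{-\varepsilon t}),
$$

$$
|g_i+u_i'|\le\sigma_i|u_i'|+Ce^{-\varepsilon t}\quad\text{for all }i.
$$

Thus the curve must follow the gradient accurately only in coordinates where $|u_i|$ is large. This allows both for discrete steps and for the induction.

**Theorem 6.** *Suppose that $(u,f)$ descends along $\Lambda$. Then $f$ has a limit $f_*$. There are $k\ge0$, pairwise orthogonal nonzero vectors $a_1,\dots,a_k\in V(\Lambda)$, and $u_*\in\mathbb R^n$ such that*

$$
u(t)=\sum_{j=1}^ka_j\log_jt+u_*+o(1),\qquad t\,(f(t)-f_*)\to|a_1|^2 .
$$

*The last limit is $0$ if $k=0$. Moreover, $\int^\infty e^{-\lambda|u_i|}|u_i'|\,dt<\infty$ for every $i$ and every $\lambda>0$.*

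*Proof.* We use strong induction on $\dim V(\Lambda)$. Call a time *regular* if the derivatives exist there and (A) and (B) hold. Differential inequalities below are asserted at all sufficiently large regular times. We enlarge $t_0$ freely.

### Step 1. Finite length or slow decay

By (A), the function $f+(C/\varepsilon)e^{-\varepsilon t}$ has derivative at most $-\varepsilon|u'|^2$. So $f$ converges, $u'\in L^2$, and $|u|=O(\sqrt t)$. Translating $f$ and $\Lambda$, assume $f_*=0$. Then $f\ge-(C/\varepsilon)e^{-\varepsilon t}$.

Put $F=f+e^{-\varepsilon t/2}$ and $\varphi=-\log F$. Eventually $F>0$, we have $\varphi\to\infty$, and

$$
-F'\ge\sum_i\max(\varepsilon,1-\sigma_i)(u_i')^2+\tfrac\varepsilon4e^{-\varepsilon t/2}.\tag{3}
$$

The set

$$
Z=\{(\tilde u,-\log\tilde f,-g/\tilde f):(\tilde u,\tilde f,g)\in\Lambda,\ \tilde f>0\}
$$

is log-tame and exact. Take $\gamma$ from Lemma 5 and put $\delta=\min(\gamma/2,1/4)$. We claim that

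$$
|u|\le\delta\varphi\quad\Longrightarrow\quad-F'\ge\tfrac\varepsilon4F^{2-2\delta}.\tag{4}
$$

If (4) fails, then (3) gives $|u'|\le F^{1-\delta}$ and $e^{-\varepsilon t/2}\le F^{2-2\delta}\le F^{3/2}$. The point in (B) then has

$$
\tilde u=u+o(1),\qquad\tilde f=F+O(F^{3/2}),\qquad|g|=O(F^{1-\delta}).
$$

Its image $(\tilde u,\tilde\varphi,p)\in Z$ has $\tilde\varphi=\varphi+o(1)$, $|\tilde u|\le\gamma\tilde\varphi$ and $|p|=O(e^{\delta\varphi})$. For large $t$ this contradicts Lemma 5(ii), which proves (4).

Multiply the inequality in (4) by $-F'\ge\varepsilon|u'|^2$ and take square roots. Wherever $|u|\le\delta\varphi$, this gives

$$
|u'|\le\tfrac2\varepsilon F^{\delta-1}(-F')=\tfrac2\varepsilon F^\delta\varphi'\le\delta\varphi'.\tag{5}
$$

So if $\delta\varphi-|u|$ is positive at one large time, it stays positive. In that case (5) gives $\int|u'|<\infty$, and (4) gives $F=O(t^{-1/(1-2\delta)})=o(1/t)$. The theorem then holds with $k=0$.

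From now on we may assume that

$$
0\le\varphi\le|u|/\delta=O(\sqrt t).\tag{6}
$$

### Step 2. A new time

Put $\tau=1+\int_{t_0}^tF$, and let a dot denote $d/d\tau$. Then $u'=F\dot u$. By (3),

$$
\dot\varphi=-F'/F^2\ge\varepsilon|\dot u|^2 .\tag{7}
$$

Cauchy–Schwarz and (6) give $|u-u(t_0)|^2\le\tau\varphi/\varepsilon\le\tau|u|/(\varepsilon\delta)$. Hence $|u|+\varphi=O(\tau)$, and in particular $\tau\to\infty$. Also $\tau=o(t)$, so (6) gives $e^{-\varepsilon t/2}/F\le e^{-\tau}$ eventually.

Set

$$
E=F+e^{-\tau},\qquad\omega(s)=Ce^{-\varepsilon|s|},\qquad\kappa(s)=\max(\varepsilon,1-\omega(s)).
$$

Fix any $K$, and consider times with $|\dot u|\le K$. There $|u'|\le KF$, so (B) applies and gives $\tilde f/F=1+O(E)$. Dividing the last estimate of (B) by $F$, and (3) by $F^2$, we obtain a point $(\tilde u,\tilde\varphi,p)\in Z$ with

$$
|\tilde u-u|+|\tilde\varphi-\varphi|=O(E),\qquad|p_i-\dot u_i|\le\omega(u_i)|\dot u_i|+O(E),\tag{8}
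$$

$$
\dot\varphi\ge\sum_i\kappa(u_i)\dot u_i^2-O(E).\tag{9}
$$

The implied constants may depend on $K$. Note that $p$ is bounded and lies in $V(\Lambda)$.

By (8) with $K=1$ and Lemma 5(i), $|\dot u|$ is bounded away from $0$. So (7) gives $\varphi\ge c\tau$ eventually, for some $c>0$. Therefore $E=O(e^{-c\tau})$. Here and below, $c>0$ may decrease from line to line.

### Step 3. The asymptotic velocity

Put

$$
z=u/\tau,\qquad W=\varphi/\tau-|z|^2/2 .
$$

Both are bounded. We show that $z$ converges. Since $|s|\omega(s)$ is bounded,

$$
\omega(u_i)|z_i|=O(1/\tau).\tag{10}
$$

First, for every $K$,

$$
z\cdot\dot u-\varphi/\tau\to0\quad\text{along regular times with }|\dot u|\le K.\tag{11}
$$

Indeed, $z\cdot(\dot u-p)\to0$ by (8) and (10). Every sequence of such times tending to infinity has a subsequence on which $(z,\varphi/\tau)$ tends to some $a=(v,\beta)$. On that subsequence Lemma 4(ii) gives $p\cdot v\to\beta$, which proves (11).

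Next, we claim that

$$
\tau\dot W\ge\tfrac\varepsilon2|\dot u-z|^2-o(1).\tag{12}
$$

Differentiation gives

$$
\tau\dot W=\big(\dot\varphi-2z\cdot\dot u+|z|^2\big)+\big(z\cdot\dot u-\varphi/\tau\big).
$$

If $|\dot u|$ exceeds a large constant $K$, then (12) follows from (7). If $|\dot u|\le K$, use (9), (11) and the identity

$$
\kappa\dot u_i^2-2z_i\dot u_i+z_i^2=\kappa(\dot u_i-z_i)^2+(1-\kappa)z_i(z_i-2\dot u_i),\qquad\kappa=\kappa(u_i).
$$

Its last term is $O(1/\tau)$ by (10). This proves (12).

Let $S$ be the set of vectors $v$ such that $z\to v$ and $\dot u\to v$ along some sequence of regular times tending to infinity. By (8), (10) and (11), along that sequence

$$
p\to v,\qquad\varphi/\tau\to|v|^2,\qquad W\to|v|^2/2.\tag{13}
$$

Fix $v\in S$, and let $\bar v\in S$ be sufficiently close to $v$. Then Lemma 4(ii), with $a=(v,|v|^2)$, applies along the sequence that defines $\bar v$. It gives $\bar v\cdot v=|v|^2$, that is,

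$$
|\bar v|^2=|v|^2+|\bar v-v|^2.\tag{14}
$$

So each $v\in S$ is the unique point of least norm in the intersection of $S$ with some ball of rational centre and radius. Hence $S$ is countable.

We deduce that $W$ converges. If not, choose $\ell$ strictly between $\liminf W$ and $\limsup W$, outside the countable set $\{|v|^2/2:v\in S\}$. For every small $\eta>0$ there are arbitrarily late intervals on which $W$ goes from $\ell+\eta$ to $\ell-\eta$ while staying between these values. Each contains a regular time with $\dot W<0$. We obtain regular times tending to infinity with $W\to\ell$ and, by (12), $\dot u-z\to0$. A subsequence yields $v\in S$ with $|v|^2/2=\ell$, a contradiction.

Integrating (12) now gives

$$
\int_T^{2T}|\dot u-z|^2\,\frac{d\tau}\tau\to0\qquad(T\to\infty).
$$

Since $\tau\dot z=\dot u-z$, the oscillation of $z$ on $[T,2T]$ tends to $0$. This interval also contains a regular time at which $\dot u-z=o(1)$. Hence every cluster point of $z$ lies in $S$, and by (13) they all have the same norm. By (14), each is isolated in the cluster set. The cluster set of a bounded continuous curve is connected, so it is a single point $v$. Thus

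$$
u/\tau\to v,\qquad\varphi/\tau\to|v|^2.\tag{15}
$$

We have $v\ne0$ because $\varphi\ge c\tau$, and $v\in V(\Lambda)$ by (13). In particular, when $V(\Lambda)=\{0\}$ the proof already ends in Step 1.

### Step 4. Removing the leading motion

Put

$$
w=u-\tau v,\qquad\psi=\varphi-v\cdot u=(\varphi-\tau|v|^2)-v\cdot w .
$$

By (15), $\psi=o(\tau)$. With $a=(v,|v|^2)$, define

$$
Z_1=\{(\hat w,\ \hat\varphi-v\cdot\hat w,\ \hat p-v):(\hat w,\hat\varphi,\hat p)\in Z_a\}.
$$

By Lemma 4(i), $Z_1$ is log-tame and exact, and its third components lie in $V(\Lambda)\cap v^\perp$.

By (7), we can fix $K\ge|v|+1$ so large that

$$
|\dot u|>K\quad\Longrightarrow\quad\dot\psi\ge\tfrac\varepsilon2|\dot w|^2 .\tag{16}
$$

Now consider times with $|\dot u|\le K$. By (8), (15) and Lemma 4(ii), there is $(\hat w,\hat\psi,\pi)\in Z_1$ with

$$
|\hat w-w|+|\hat\psi-\psi|+|\pi-(p-v)|=O(e^{-c\tau}).\tag{17}
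$$

If $v_i=0$, then $u_i=w_i$, and we put $\omega_i=\omega(w_i)$. If $v_i\ne0$, then $\omega(u_i)=O(e^{-c\tau})$, and we put $\omega_i=0$. In both cases (8) gives

$$
|\pi_i-\dot w_i|\le\omega_i|\dot w_i|+O(e^{-c\tau}).\tag{18}
$$

Since $v_i\omega_i=0$ and $v\cdot\pi=0$, it follows that $v\cdot\dot w=O(e^{-c\tau})$.

Let $\kappa_i=\max(\varepsilon,1-\omega_i)$. Then $\kappa_iv_i=v_i$ and $\kappa_i\ge\kappa(w_i)$. By (9),

$$
\begin{aligned}
\dot\psi&\ge\sum_i\kappa_i(\dot w_i+v_i)^2-v\cdot(\dot w+v)-O(e^{-c\tau})\\
&=\sum_i\kappa_i\dot w_i^2+v\cdot\dot w-O(e^{-c\tau})\\
&\ge\sum_i\kappa(w_i)\dot w_i^2-O(e^{-c\tau}).
\end{aligned}\tag{19}
$$

Together, (16) and (19) give $\dot\psi\ge\frac\varepsilon2|\dot w|^2-O(e^{-c\tau})$ at all large regular times. So $\psi$ has a limit $\psi_*\in(-\infty,\infty]$. Since $\psi=o(\tau)$, there are regular times tending to infinity with $\dot w\to0$, and hence $\pi\to0$. Lemma 5(i), applied to $Z_1$, shows that $\psi_*<\infty$.

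Define

$$
\Lambda_1=\{(\hat w,\ \psi_*-\hat\psi,\ -\pi):(\hat w,\hat\psi,\pi)\in Z_1,\ |\hat\psi-\psi_*|\le1\}.
$$

The exponential is definable on bounded intervals, so $\Lambda_1$ is tame and exact. Also $V(\Lambda_1)\subset V(\Lambda)\cap v^\perp$, which has smaller dimension than $V(\Lambda)$.

In the time $\tau$, the curve $(w,\psi_*-\psi)$ descends along $\Lambda_1$, with $\min(\varepsilon/2,c)$ in place of $\varepsilon$ and a larger $C$:

- Condition (A) follows from (19) when $|\dot u|\le K$. When $|\dot u|>K$, we have $|\dot w|>1$, so the new $\sigma_i$ exceed $1$ and (16) suffices.
- Condition (B) follows from (17) and (18), because $|\dot w|\le1$ implies $|\dot u|\le K$.

### Step 5. Conclusion

By induction,

$$
w=\sum_{j=2}^ka_j\log_{j-1}\tau+w_*+o(1),
$$

with pairwise orthogonal nonzero $a_j\in V(\Lambda)\cap v^\perp$. The sum may be empty. In particular $v\cdot w$ converges, so

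$$
\varphi=\psi+v\cdot w+|v|^2\tau=|v|^2\tau+\text{const}+o(1).
$$

Integrating $dt/d\tau=e^\varphi$ gives $t\sim e^\varphi/|v|^2$. Therefore

$$
tF\to|v|^{-2},\qquad\tau=|v|^{-2}\log t+\text{const}+o(1).
$$

Each difference $\log_{j-1}\tau-\log_jt$, for $j\ge2$, converges. With $a_1=v/|v|^2$, both asymptotic formulas follow from $u=\tau v+w$ and $tf-tF\to0$.

The integrals in the theorem do not depend on the time parametrization. If $v_i=0$, then $u_i=w_i$, and the integral is finite by induction. If $v_i\ne0$, then $e^{-\lambda|u_i|}$ decays exponentially in $\tau$ while $\dot u_i-v_i=\dot w_i\in L^2$, so it is again finite. ∎

## 4. Proof of Theorem 2

**The dynamics are well defined.** On $(0,R]$ we have $\theta_i''(x)\ge c/x$ for some $c>0$, so $\theta_i'(0+)=-\infty$. Hence $h(x)-y\cdot x$ has a unique minimizer $Q(y)$ over $X$. It lies in $X^\circ$ and is characterized by $\nabla h(Q(y))-y\in N$. The map $Q$ is $C^1$ by the implicit function theorem, and Lipschitz by strong convexity. The orbits are $x=Q(y)$, where $y'=-\nabla f(Q(y))$ or $y(t+1)=y(t)-\nabla f(Q(y(t)))$. They exist for all $t\ge0$.

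**Coordinates.** Put $\rho_i(x)=x^{1-q_i/2}$ for power type, and $\rho_i(x)=c_i\log x$ for log type. These are approximate versions of the coordinates in [4]. Let $m_i=\theta_i''/(\rho_i')^2$. For some $\varepsilon>0$, on $(0,R]$,

$$
m_i\asymp1,\qquad|m_i-1|+1/\rho_i'=O(e^{-\varepsilon|\rho_i|}).\tag{20}
$$

For log type this follows directly from the hypothesis. For power type the second estimate holds because $\rho_i$, $m_i$ and $1/\rho_i'$ are bounded.

Define

$$
\Lambda=\Big\{\big(\rho(x),\ f(x),\ (s_i/\rho_i'(x_i))_i\big):x\in X^\circ,\ s\in\nabla f(x)+N\Big\}.
$$

This set is tame, since $f$ and $\nabla f$ are definable on $X$ and each $e^{\rho_i}$ is definable on $(0,R]$. It is exact, since along any $C^1$ curve in it we have $x'\perp N$, and so $g\cdot u'=s\cdot x'=\nabla f(x)\cdot x'$.

We check that $(u,f)=(\rho(x(t)),f(x(t)))$ descends along $\Lambda$.

**Continuous time.** Take $s=-\frac d{dt}\nabla h(x)$. Then $g_i=-m_iu_i'$ and $f'=-\sum_im_i(u_i')^2$. By (20), conditions (A) and (B) hold with $(\tilde u,\tilde f)=(u,f)$, after decreasing $\varepsilon$.

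**Discrete time.** Write $x=x(t)$, $x^+=x(t+1)$ and $d=x^+-x$. Put

$$
s=\nabla h(x)-\nabla h(x^+)\in\nabla f(x)+N .
$$

Then $\operatorname{sign}s_i=-\operatorname{sign}d_i$ for every $i$.

The vectors $s$ are bounded; this is a form of Dikin's lemma. Otherwise, take a subsequence with a constant sign pattern on which $|s|\to\infty$ and $s/|s|\to\bar s$. Then $\bar s\in N$ and $\bar s\ne0$. For any fixed step $d$ of this subsequence, the signs give $\bar s\cdot d<0$. This contradicts $d\perp N$.

Since $|s_i|\ge c\,|\log(x_i^+/x_i)|$, we get $x_i^+\asymp x_i$. So $\Delta=\rho(x^+)-\rho(x)$ is bounded.

Call a quantity indexed by $i$ a *unit* if it is $\asymp1$ and equals $1+O(e^{-\varepsilon|\rho_i(x_i)|}+|\Delta_i|)$, uniformly in $t$. Products and quotients of units are units. For $\xi$ between $x_i$ and $x_i^+$, both $m_i(\xi)$ and $\rho_i'(\xi)/\rho_i'(x_i)$ are units. For log type, this follows from (20) and $\xi/x_i=1+O(|\Delta_i|)$. For power type, every quantity $\asymp1$ is a unit.

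By the mean value theorem, $s_i=-\theta_i''(\xi_i)d_i$ and $\Delta_i=\rho_i'(\bar\xi_i)d_i$ at intermediate points $\xi_i,\bar\xi_i$. Thus there are units $\chi_i,\nu_i$ with

$$
g_i:=s_i/\rho_i'(x_i)=-\chi_i\Delta_i,\qquad-s_id_i=\theta_i''(\xi_i)d_i^2=\nu_i\Delta_i^2 .
$$

Since $s\cdot d=\nabla f(x)\cdot d$, we have $|f(x^+)-f(x)-s\cdot d|\le\frac L2|d|^2$. Therefore $|f(x^+)-f(x)|=O(|\Delta|^2)$, and

$$
f(x^+)-f(x)\le-\sum_i\nu_i\Big(1-\frac L{2\theta_i''(\xi_i)}\Big)\Delta_i^2 .
$$

The factor in parentheses is at least $1-L/(2\mu)>0$, and by (20) it is a unit.

Interpolate $u$ and $f$ linearly between integer times. Then $u'=\Delta$, and $e^{-\varepsilon|u_i|}$ changes by a bounded factor during each step. The estimates above give (A) and (B), with $(\tilde u,\tilde f,g)$ taken at the left endpoint of the step.

**Applying Theorem 6.** Put $x_i=\rho_i^{-1}(u_i)$, also between integer times. By (20), $|x_i'|=O(e^{-\varepsilon|u_i|}|u_i'|)$, which is integrable. So the orbit has finite length and a limit $x^*$.

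Power-type coordinates of $u$ are bounded, so the vectors $a_j$ are supported on $I$. Exponentiating the expansion of $u$ gives (b), with $\alpha_{j,i}=-a_{j,i}/c_i$.

That $x^*$ is a KKT point follows by a standard averaging argument (compare [3, 4]). Integrating (MF), or summing (MD), gives

$$
\frac{\nabla h(x(0))-\nabla h(x(t))}t\in\nabla f(x^*)+o(1)+N .
$$

Coordinate $i$ of the left side tends to $0$ if $x_i^*>0$, and is eventually positive if $x_i^*=0$. So $\nabla f(x^*)$ lies in the closure of

$$
N+\{\lambda\ge0:\lambda_ix_i^*=0\text{ for all }i\}.
$$

This cone is polyhedral, hence closed. Membership in it is the KKT condition. ∎

## 5. Proof of Theorem 1

Take $X$ to be the product of the simplices, $f=-\Phi$, and $\theta_{ia}=\theta_{q_i}/\eta_i$. The difference $U_{ia}-\partial_{ia}\Phi$ does not depend on $a$, so (1) and (2) are (MF) and (MD). With $R=1$ we have $\mu=1/\max_i\eta_i$. The KKT points are the Nash equilibria. This proves (a) and (b).

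For (c) we follow [12, 1]. Replace $x^q$ by $x|x|^{q-1}$ in (1), and cut off away from $X$. This extends (1) to a complete $C^1$ flow on the affine hull of $X$.

Let $x^*$ be a Nash equilibrium. Let $T$ be the tangent space of the face containing $x^*$ in its relative interior, and let $H$ be the Hessian of $\Phi$ at $x^*$ restricted to $T$. The face is invariant, and near $x^*$ the dynamics on it is a Riemannian gradient flow of $\Phi$. So the Jacobian at $x^*$ preserves $T$ and acts on it as $G^{-1}H$, with $G$ positive definite.

Suppose $H=0$. Then the payoff difference between two strategies in one player's support does not depend on which supported strategy a second player uses. Its average is zero, so $x^*$ is weakly stable.

Suppose $H\ne0$. Since $\Phi$ is multilinear, $H$ has zero diagonal blocks and hence zero trace. So $H$ has a positive eigenvalue, and by Sylvester's law of inertia so does $G^{-1}H$. Apply the centre-stable manifold theorem [13, Theorem III.7] to the time-one map. It gives a neighbourhood of $x^*$ such that all points whose forward iterates stay in it lie in a $C^1$ disc of positive codimension.

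Countably many of these neighbourhoods cover the equilibria with $H\neq0$. An orbit converging to such an equilibrium therefore lies, at some integer time, in one of countably many discs. The time-one map is a diffeomorphism, so the starting points of these orbits form a null set. With (a), this proves (c). ∎

## 6. Proof of Proposition 3

For a player with two strategies, we track the probability of the first. The log-barrier becomes $B(x)=-\log x-\log(1-x)$.

**(a)** Give all players the common cost $f=x_1+x_1x_2+\dots+x_1x_2\cdots x_m$. The flow is

$$
\Big(\frac1{x_j}-\frac1{1-x_j}\Big)'=x_1\cdots x_{j-1}\,\big(1+x_{j+1}+\dots+x_{j+1}\cdots x_m\big).
$$

The last factor lies in $[1,m]$. Since $(\log_{j-1}t)'=\prod_{l=0}^{j-2}(\log_lt)^{-1}$, induction on $j$ gives $x_j\asymp1/\log_{j-1}t$. So all $x_j$ tend to $0$, and the last factor tends to $1$. The same induction now gives $x_j\sim1/\log_{j-1}t$.

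**(b)** Take a star with leaves $x,y$ and centre $z$. The two edge games have common costs $x(1+z)$ and $y(2-z)$. Players $x$ and $z$ use $B$. Player $y$ uses $\theta(y)-\log(1-y)$, with $\theta$ to be chosen. The flow is

$$
B''(x)\,x'=-(1+z),\qquad\big(\theta''(y)+(1-y)^{-2}\big)y'=-(2-z),\qquad B''(z)\,z'=y-x .
$$

Prescribe $z(t)=\frac12+a\sin\log t$ for $t\ge1$, with $0<a\le\frac14$. Define $x$ by the first equation and $x(1)=\frac12$. Uniformly in $a$, as $t\to\infty$,

$$
x\asymp1/t,\qquad-x'=(1+z)\,x^2\,(1+o(1)).
$$

Define $y=x+B''(z)z'$, so that the third equation holds. The added term is $O(a/t)$, and its derivative is $O(a/t^2)$. Hence $y=x(1+O(a))$ and $y'=x'(1+O(a))$. For small $a$ and large $t_1$, the map $t\mapsto y(t)$ is therefore a smooth decreasing diffeomorphism from $[t_1,\infty)$ onto an interval $(0,y_1]\subset(0,1)$.

Use the second equation to define $\theta''$ on this interval. Then

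$$
y^2\theta''(y)=\frac{(2-z)\,y^2}{-y'}-\frac{y^2}{(1-y)^2}=1+O(a)+o(1).
$$

For $a$ small and $t_1$ large, this is within $\delta/2$ of $\,1$, where we may assume $\delta<1$. Extend $\theta$ smoothly to $(0,\infty)$ with $|y^2\theta''(y)-1|<\delta$. Then $(x,y,z)$ is an orbit for $t\ge t_1$, and $z(t)$ does not converge. ∎
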